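\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{thmcit}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Div}{\mathrm{Div}}

\begin{document}

\title{On the Divergence of Convex Cocompact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 2$, a strongly irreducible convex cocompact subgroup of some
$\PGL_d(\R)$ is constructed whose divergence is polynomial of degree $n$. The
groups are iterated doubles. Their divergence is computed in a CAT(0) model,
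and a combination theorem is proved which realizes each double in projective
space. Convex cocompact groups thus fall into infinitely many divergence
classes between those of the higher rank lattices and the relatively
hyperbolic groups.
\end{abstract}

\section{Introduction}

In [DGK1], Danciger, Gu\'eritaud and Kassel defined convex cocompactness for
discrete subgroups of $\PGL_d(\R)$. For word hyperbolic groups the notion is
closely tied to Anosov representations, but it admits other groups too. The
examples in the literature are of two kinds (see [W] for an account). Some
are products, or uniform lattices of higher rank. The rest, such as those of
Benoist [B] and of Blayac and Viaggi [BV], are relatively hyperbolic. How far
this picture extends is the subject of questions in [DGK1, Appendix A] and
[IZ1].

Divergence, which measures the length of a detour around a ball, makes the
problem quantitative. It is linear for one-ended groups of the first kind,
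and at least exponential for groups of the second kind [S]. We ask which
rates occur in between. For CAT(0) groups, Gersten [G] found quadratic
examples, and the higher degrees were obtained in [M] and [BD]:

\begin{thmcit}{\bf (Macura; Behrstock--Dru\c{t}u)}
For every $n\geq 2$ there is a CAT(0) group with divergence $r^n$.
\end{thmcit}

Convex projective geometry is much more restrictive, by the following result
of [IZ2].

\begin{thmcit}{\bf (Islam--Zimmer)}
In a convex cocompact group, the centralizer of an infinite abelian subgroup
acts cocompactly on a properly convex open subset of a projective subspace.
\end{thmcit}

This excludes every group with a centralizer $F\times\Z$, where $F$ is free
and nonabelian. Graph manifold groups, the standard source of quadratic
divergence, are among those excluded. We show that all the polynomial rates
occur nonetheless.

\begin{Main}
For every $n\geq 2$ there is a torsion-free, strongly irreducible, convex
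cocompact subgroup $G_n$ of $\PGL_d(\R)$, with $d=3\cdot 2^{n-2}+2$, whose
divergence is $r^n$.
\end{Main}

Divergence is a quasi-isometry invariant, so the result of [S] quoted above
gives

\begin{cor}
There are infinitely many quasi-isometry classes of strongly irreducible
convex cocompact groups which are neither hyperbolic relative to proper
subgroups nor quasi-isometric to a symmetric space.
\end{cor}

The abstract groups follow the scheme of Behrstock and Dru\c{t}u, in which
each doubling along a cyclic subgroup raises the degree by one. The starting
group is glued like the flip manifolds of Kapovich and Leeb [KL], but from
closed surfaces. Its pieces act on cones over the hyperbolic plane, like the
peripheral subgroups in [BV].

Our main tool is a combination theorem for groups which need not be
relatively hyperbolic. The closest earlier results are the theorems of
Danciger, Gu\'eritaud and Kassel [DGK2], which give convex cocompact free
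products, and those of Dey and Tsouvalas [DT], which give Anosov doubles. The
use of separability to put the pieces in good position is familiar from Baker
and Cooper [BC]. We do not obtain groups acting cocompactly on the whole
domain, and we make no attempt to minimize $d$.

\section{Background and Definitions}

The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to
positive multiplicative constants. Vector spaces are real, finite-dimensional
and Euclidean.

A {\it proper cone} $\cO\subset V$ is a nonempty open convex cone whose
closure contains no line. Write $u\leq v$ if $v-u\in\bO$. The domain
$\Omega=\PP\cO$ carries the Hilbert metric, in which $d([u],[v])\leq R$
exactly when $u\leq v\leq e^{2R}u$ after rescaling $u$. This metric is
proper, segments are geodesics, and uniform neighborhoods of convex sets are
convex. A discrete group $\Gamma<\PGL(V)$ preserving $\Omega$ acts properly
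on it.

The {\it full orbital limit set} $\Lambda\subset\partial\Omega$ consists of
the accumulation points of all $\Gamma$-orbits in $\Omega$. The {\it convex
core} is the part of the convex hull of $\Lambda$ lying in $\Omega$. The
action is {\it convex cocompact} if the core is nonempty and has compact
quotient. The group is convex cocompact if it has such an action on some
$\Omega$. It is {\it strongly irreducible} if each subgroup of finite index
is irreducible.

\begin{lemma}\label{norm}
Let $\xi$ be a linear form which is positive on $\bO\setminus 0$.

(a) We have $\xi(\gamma v)\asymp\|\gamma\|$, uniformly for $v$ in a compact
subset of $\cO$ and $\gamma\in\GL(V)$ preserving $\cO$.

(b) If a group of matrices of determinant $\pm1$ acts convex cocompactly on
$\PP\cO$, then $\|\gamma\|\gtrsim e^{c|\gamma|}$ for some $c>0$, where
$|\gamma|$ is word length.
\end{lemma}

\begin{proof}
On $\bO$ the form $\xi$ is comparable to the norm. All $w$ in a fixed small
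ball satisfy $v\pm w\in\cO$, so $\|\gamma w\|\lesssim\xi(\gamma v)$. This
gives (a). For $p\in\cO$ we have
$\gamma^{\pm1}p\leq C\|\gamma^{\pm1}\|p$, and
$\|\gamma^{-1}\|\leq\|\gamma\|^{\dim V-1}$. So
$d([p],[\gamma p])\lesssim 1+\log\|\gamma\|$, and (b) follows from the
\v{S}varc--Milnor lemma.
\end{proof}

The next criterion is in the spirit of [DGK1, Section 4].

\begin{lemma}\label{crit}
Let $\cC\subset\bO$ be a closed convex $\Gamma$-invariant cone. Suppose that
$C=\PP\cC\cap\Omega$ has compact quotient, that $\Lambda\subset\PP\cC$, and
that the convex hull of $\PP\cC\cap\partial\Omega$ meets $\Omega$. Then
$\Gamma$ acts convex cocompactly on $\Omega$, and also on the open
$1$-neighborhood $\PP\cO'$ of $C$. A linear form which is nonnegative on
$\cO$ and positive on $\cC\setminus0$ is positive on
$\overline{\cO'}\setminus 0$.
\end{lemma}

\begin{proof}
Let $z_j\in C$ tend to $z\in\PP\cC\cap\partial\Omega$. On a subsequence
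$\gamma_j^{-1}z_j\to q\in C$ for suitable $\gamma_j$, and then
$\gamma_jq\to z$. So for either domain the limit set is the closed set
$\PP\cC\cap\partial\Omega$, and the core is a nonempty closed subset of $C$.
For the last assertion, each $v\in\cO'$ satisfies $u\leq v\leq e^2u$ for some
$u\in\cC$. Such a form $\varphi$ therefore has
$\varphi(v)\geq\varphi(u)\gtrsim\xi(v)$.
\end{proof}

Given vertices $a,b,c$ of a Cayley graph, take the length of a shortest path
from $a$ to $b$ avoiding the ball about $c$ of radius
$\frac12d(c,\{a,b\})-2$. The {\it divergence} $\Div(r)$ is the supremum of
these lengths over all triples with $d(a,b)\leq r$. Its growth type is a
quasi-isometry invariant, and it is linear for a product of two infinite
groups [DMS]. We will use a special case of the estimate for tight networks
in [BD, Section 4].

\begin{thmcit}{\bf (Behrstock--Dru\c{t}u)}
Let $G=H_1*_KH_2$, where $K$ is infinite and finitely generated, and the
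$H_i$ are finitely generated and undistorted in $G$. Then $\Div_G(r)$ grows
no faster than $r\cdot\max_i\Div_{H_i}(r)$.
\end{thmcit}

\section{Divergence Argument}

Before looking for representations, we describe the groups and check that
they have the right divergence.

Let $\Sigma$ be the fundamental group of a closed orientable hyperbolic
surface. Let $b\in\Sigma$ represent a simple closed geodesic of length
$\varepsilon$, with axis $\beta\subset\HH^2$. Define $G_2$ by amalgamating
two copies of $\Sigma\times\langle z\rangle$ along
$\langle b,z\rangle\cong\Z^2$, using the map which exchanges $b$ and $z$.

Suppose the amalgam $G_k$ is defined. Call an element {\it loxodromic} if it
fixes no point of the Bass--Serre tree. Suppose $g_k$ is loxodromic, and lies
in a subgroup $H_k$ of finite index in which $\langle g_k\rangle$ is
malnormal. We then set
$$G_{k+1}=H_k*_{\langle g_k\rangle}H_k .$$
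These groups are all torsion-free.

\begin{thm}\label{div}
For any such choices, $G_n$ has divergence $r^n$.
\end{thm}

The group $G_k$ acts geometrically on a CAT(0) tree of spaces $X_k$ with
convex vertex spaces [BH, II.11.18]. For $X_2$, join copies of
$\HH^2\times\R$ by slabs $\R^2\times[0,1]$ along the translates of
$\beta\times\R$, letting $z$ translate $\R$ by $\varepsilon$. For $X_{k+1}$,
join copies of $X_k$ by flat strips of width $1$ along the $H_k$-translates
of an axis of $g_k$.

In each of the trees, a path of three edges has trivial pointwise stabilizer.
For $k>2$ this follows from malnormality. For $k=2$, the stabilizer of two
adjacent edges is the center of a vertex group, and the centers at adjacent
vertices meet trivially.

For a loxodromic $g\in G_k$, define $t_g\colon X_k\to\R$ by mapping to the
tree and then projecting to the axis of $g$. Scale it so that
$t_g(gx)=t_g(x)+1$. The estimates below are for large $r$, and paths may be
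taken piecewise geodesic.

\begin{lemma}\label{slab}
Let $g\in G_k$ be loxodromic and $o\in X_k$. There is $D$ such that every
path from $\{t_g\leq -D\}$ to $\{t_g\geq D\}$ avoiding $B(o,r)$ has length
$\gtrsim r^{k-1}$.
\end{lemma}

\begin{proof}
Let $k=2$. For large $D$ the path meets the middle planes $F_1,F_2,F_3$ of
three fixed consecutive slabs. A point of $F_2$ outside $B(o,r)$ has one of
its two coordinates of size at least $r/2$. In one of the two adjacent vertex
spaces, this coordinate is arclength along a lift of $b$. Distinct lifts of
$b$ diverge linearly in $\HH^2$. So the point has distance $\gtrsim r$ from
$F_1$ or from $F_3$.

Now assume the lemma for $k$. Let $X=X_k$ be a vertex space of $X_{k+1}$, let
$\ell\subset X$ be the chosen axis of $g_k$, and put $t=t_{g_k}$. Changing
$o$ only changes $r$ by a constant, so take $o\in\ell$.

The oscillation of $t$ on the other lines $\gamma\ell$, for
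$\gamma\in H_k\setminus\langle g_k\rangle$, is bounded by a constant $C_1$.
Otherwise the axes of $g_k$ and some $\gamma g_k\gamma^{-1}$ in the tree of
$G_k$ would share a long segment. The commutator of these elements would then
fix a path of three edges, so they would commute. This contradicts
malnormality.

Call the boundary lines of the strips {\it edge lines}, and consider the
statement
\begin{quote}
$(E_m)$ If a path in $X_{k+1}$ joins two points of an edge line and avoids
the $r$-ball about some point between them, then its length is
$\gtrsim r^m$.
\end{quote}
Clearly $(E_1)$ holds.

{\it Claim.} Assume $(E_m)$. Let $P$ be a path which avoids $B(o,r)$ and does
not enter the open strip attached along $\ell$. Suppose $P$ starts on $\ell$,
and ends either on $\ell$ on the other side of $o$, or on a fixed other line
$\gamma\ell$. Then $P$ has length $\gtrsim r^{\min(k,m+1)}$.

To see this, replace each excursion of $P$ out of $X$ by the segment of edge
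line joining its ends, which is no longer. Call the resulting path $P'$. At
its start $|t|\gtrsim r$, and at its end $t$ is bounded or has the opposite
sign. So we can find $\gtrsim r$ integers $j$, more than $2D+C_1$ apart, for
which $B(g_k^jo,r/2)\subset B(o,r)$ and $t$ maps some subpath $P'_j$ onto
$[j-D,j+D]$. No replacement segment meets two of the $P'_j$.

If $P'_j$ avoids $B(g_k^jo,r/4)$, its length is $\gtrsim r^{k-1}$ by
induction. If it has a point $o'$ in this ball, then $o'$ lies on a
replacement segment. The corresponding excursion avoids $B(o',r/4)$, so it
has length $\gtrsim r^m$. Summing over $j$ proves the claim.

Next, $(E_m)$ implies $(E_{\min(k,m+1)})$. By symmetry we may assume that the
line bounds the strip on $\ell$, and that the ball is centered at $o$. The
closed strip minus the ball has two components. The path has a subpath
joining them which meets the strip only at its ends. This subpath lies on one
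side of the strip, and the claim applies to it. Hence $(E_k)$ holds.

Finally, let $g\in G_{k+1}$ be loxodromic. After conjugation, its axis in the
tree crosses the edges belonging to $\ell$ and to some $\gamma\ell$. For
large $D$, a path as in the lemma has a subpath from $\ell$ to $\gamma\ell$
which enters neither open strip. By the claim its length is $\gtrsim r^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $g\in G_n$ be loxodromic. Consider a path from $g^{-N}o$ to $g^No$
avoiding a ball about $o$ of radius $r\asymp N$. It has $\gtrsim r$ disjoint
subpaths to which Lemma \ref{slab} applies, with the balls $B(g^jo,r/2)$. So
its length is $\gtrsim r^n$. Vertex groups are undistorted because vertex
spaces are convex. The upper bound therefore follows by induction from the
theorem of Behrstock and Dru\c{t}u.
\end{proof}

\section{A combination theorem}\label{comb}

Let $V=V_0\oplus Y_1\oplus Y_2$, with $\dim V_0\geq2$ and $Y_i\neq0$. Write
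$v=(x,y_1,y_2)$, put $V_i=V_0\oplus Y_i$, and let $\pi_iv=(x,y_i)$. Let
$\cO_0$ be the positive orthant for some coordinates on $V_0$, let $\xi(v)$
be the sum of the coordinates of $x$, and fix $p\in\cO_0$.

Suppose we are given proper cones $\cO_i\subset V_i$ with
$\cO_i\cap V_0=\cO_0$, such that every nonzero point of $\bO_i$ has
$x\in\bO_0\setminus0$. Let $T<\GL(V)$ preserve $V_0$, both $Y_i$ and both
$\cO_i$, and act cocompactly on $\PP\cO_0$. For $x\in\cO_0$ and $y\in Y_i$
put
$$\alpha(x,y)=\sup_{h\in T}\frac{\|hy\|}{\xi(hx)} .$$
By Lemma \ref{norm}(a) this is finite and continuous. We assume the
following, and also its version with the indices $1,2$ exchanged.

\begin{quote}
(A) If $(x,y_1)\in\bO_1$ and $(x',y_2)\in\bO_2$ with $y_1,y_2\neq0$, then
$(x+x',y_1)\in\cO_1$, and $\alpha(x+sx',sy_2)\to0$ as $s\to0^+$.
\end{quote}

For $i=1,2$, let $\Gamma_i<\GL(V)$ preserve $\cO_i$ and $Y_{3-i}$, and act
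freely, properly and convex cocompactly on $\PP\cO_i$. Let $\Gamma_0<T$ be a
proper subgroup of both $\Gamma_i$ which is cocompact on $\PP\cO_0$. We
impose two conditions on these groups, for $i=1,2$.

\begin{quote}
(B) $\|\eta|_{Y_{3-i}}\|\leq\delta\|\eta|_{V_i}\|$ for all
$\eta\in T(\Gamma_i\setminus\Gamma_0)T$.

(C) If $\beta_j\in\Gamma_i$ are distinct and $\beta_j/\|\beta_j\|\to L$, then
either $L(Y_{3-i})=0$, or else $\Gamma_{3-i}$ is cocompact on $\PP\cO_{3-i}$
and $L(V)\subset\gamma V_{3-i}$ for some $\gamma\in\Gamma_i$.
\end{quote}

\begin{thm}\label{amal}
There is $\delta>0$, independent of the groups $\Gamma_0,\Gamma_1,\Gamma_2$,
such that (B) and (C) imply that $G=\Gamma_1*_{\Gamma_0}\Gamma_2$ embeds in
$\PGL(V)$ as a discrete convex cocompact subgroup.
\end{thm}

The proof takes the rest of this section. Define closed convex $T$-invariant
cones
\begin{align*}
N_i(s)&=\{(x,y)\in V_i : x\in\bO_0,\ \|hy\|\leq s\,\xi(hx)\text{ for all }h\in T\},\\
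S_i(s)&=\{v:\pi_iv\in\bO_i,\ \pi_{3-i}v\in N_{3-i}(s)\},\\
\cV&=\{v:\pi_1v\in\bO_1,\ \pi_2v\in\bO_2\}.
\end{align*}
On $\cV$ the form $\xi$ is comparable to the norm. Since $T$ is cocompact, we
can fix $\theta>0$ so that the points of $N_i(4\theta)$ with $x\in\cO_0$ lie,
up to $T$ and scaling, in a compact subset of $\cO_i$. Then
$N_i(4\theta)\subset\bO_i$ and $S_i(4\theta)\subset\cV$.

Let $w_i$ be the vertex of the Bass--Serre tree fixed by $\Gamma_i$, and let
$e_0$ be the edge joining them. If $e$ is the oriented edge from $\gamma w_i$
to $\gamma w_{3-i}$, put $S_e(s)=\gamma S_i(s)$ and $\cV_e=\gamma\cV$.

\begin{lemma}\label{nest}
For small $\delta$, we have $S_e(4\theta)\subset S_{e'}(\theta/4)$ whenever
$e'$ follows $e$ without backtracking. The group $G$ embeds discretely in
$\PGL(V)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $\gamma v\in S_1(\theta/4)$ for
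$v\in S_2(4\theta)$ and $\gamma\in\Gamma_1\setminus\Gamma_0$. By continuity
we may take $x\in\cO_0$. Then $\pi_1\gamma v=\gamma\pi_1v\in\cO_1$. After
scaling, $v=h'v'$ with $h'\in T$, where $\pi_1v'$ lies in a fixed compact
subset of $\cO_1$. The component $y_2'$ is bounded because $v'\in\cV$. For
$h\in T$ and $\eta=h\gamma h'$, condition (B) and Lemma \ref{norm}(a) give
$$\|h\gamma y_2\|=\|\eta y_2'\|\lesssim\delta\|\eta|_{V_1}\|
\lesssim\delta\,\xi(h\gamma v).$$
The constants do not involve the groups $\Gamma_i$, so this proves the
inclusion.

Choose $q=(p,y_1,y_2)$ with $\alpha(p,y_1)=\alpha(p,y_2)=2\theta$. Every
element of $G\setminus\Gamma_0$ moves $q$ into the closed cone
$S_1(\theta/4)\cup S_2(\theta/4)$, which does not contain $\pm q$. So these
elements stay away from the identity of $\PGL(V)$. The nontrivial elements of
$\Gamma_0$ do so by hypothesis.
\end{proof}

Let $K_i\subset\cO_i$ be the cone over the convex core of $\Gamma_i$, and let
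$M$ be the part of $S_1(\theta)\cap S_2(\theta)$ where $x\in\cO_0$. Let
$\cC_0$ be the convex cone generated by the $G$-translates of $K_1$, $K_2$
and $M$, and let $\cC$ be its closure.

We think of $\gamma K_i$ as sitting at the vertex $\gamma w_i$, and of
$\gamma M$ as sitting at the midpoint of $\gamma e_0$. By Lemma \ref{nest},
each of these sets lies in $S_e(\theta)$ for every $e$ pointing away from it.
For $\gamma M$ this includes both orientations of $\gamma e_0$. The proof of
the lemma also shows that all points of $\cC_0$ have $x\in\cO_0$. Taking
limits, $\cC\subset\cV_e$ for all $e$, and
\begin{equation}\label{sum}
\cC=(\cC\cap S_1(\theta))+(\cC\cap S_2(\theta)).
\end{equation}

Consider the vectors in $\bigcap_e\cV_e$ which belong to $\cC+S_e(4\theta)$
for all but finitely many edges $e$ pointing away from $e_0$. They form a
$G$-invariant convex cone. Let $\cO\subset\cV$ be its interior.

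\begin{lemma}\label{inside}
(a) If $u_i\in\cC\cap S_i(\theta)$ has nonzero $Y_i$-component for $i=1,2$,
then $u_1+u_2\in\cO$.

(b) If $\pi_iv\in\cO_i$ and $v\in\gamma S_i(2\theta)$ for all
$\gamma\in\Gamma_i$, then $v\in\cO$.
\end{lemma}

\begin{proof}
(a) Write $u_1=(x,y_1,y_2)$ and $u_2=(x',y_1',y_2')$. For $s>0$,
$$\pi_1(u_1+su_2)=(x+\tfrac s2x',\,y_1)+s(\tfrac12x',\,y_1').$$
The first term is in $\cO_1$ by (A), and the second is in $N_1(2\theta)$.
Condition (A) also gives $\alpha(x+sx',y_2+sy_2')\leq\theta+o(1)$. So
$u_1+su_2$ is interior to $S_1(4\theta)$ for small $s$, and $u_1+u_2$ is
interior to $\cC+S_1(4\theta)$. It is likewise interior to
$\cC+S_2(4\theta)$. Lemma \ref{nest} now takes care of all the other edges.

(b) Say $i=1$. By (B) and Lemma \ref{norm}(a) we have
$\|\eta|_{Y_2}\|\lesssim\|\eta|_{V_1}\|\lesssim\xi(\eta v)$ for all
$\eta\in T\Gamma_1$. So for $v'$ close to $v$,
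$$\|\eta y_2'\|\leq\tfrac52\theta\,\xi(\eta v)
\qquad\text{and}\qquad \pi_1v'-\tfrac23\pi_1v\in\cO_1 .$$
Hence $v'\in S_e(4\theta)$ for every edge leaving $w_1$, and Lemma \ref{nest}
applies again.
\end{proof}

In particular $p\in\cO$, so $\cO$ is a proper cone.

\begin{lemma}\label{cocompact}
We have $\cC_0\subset\cO$, and $G$ acts cocompactly on $\PP(\cC\cap\cO)$.
\end{lemma}

\begin{proof}
The action on $\PP\cO$ is proper. So it suffices to move each $v\in\cC_0$, by
$G$ and scaling, into a fixed compact subset of $\cO$.

Suppose first that a translate of $v$ has $\alpha(x,y_1)\geq2\theta$ and
$\alpha(x,y_2)\geq2\theta$. Using $\Gamma_0$, put $x$ in a fixed compact
subset of $\cO_0$. The points of $\cC$ satisfying these conditions form a
compact set. Write such a point as $u_1+u_2$ by (\ref{sum}). If the
$Y_i$-component of $u_i$ vanished, we would have $\alpha(x,y_i)\leq\theta$.
So this compact set lies in $\cO$ by Lemma \ref{inside}(a).

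Otherwise each edge $e$ can be oriented so that $v\in S_e(2\theta)$. The
summands of $v$ sit in a finite subtree, and we orient the edges outside it
away from it. A finite oriented tree has a source. After a translation and by
symmetry, we may assume that $w_1$ is a source, so that
$v\in\gamma S_1(2\theta)$ for all $\gamma\in\Gamma_1$.

The vector $\pi_1v$ is a sum of points of $K_1$ and of $\Gamma_1$-translates
of points of $N_1(\theta)$ with $x\in\cO_0$. These all lie over a fixed
uniform neighborhood of the convex core in $\PP\cO_1$, which is convex and
has compact quotient. So $\Gamma_1$ and scaling put $\pi_1v$ in a fixed
compact subset of $\cO_1$. The conditions on $v$ now define a compact set,
which lies in $\cO$ by Lemma \ref{inside}(b).
\end{proof}

It remains to control the limit set.

\begin{lemma}\label{limit}
If $q\in\cO$ and $\gamma_j\in G$ are distinct, then every accumulation point
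of $[\gamma_jq]$ lies in $\PP\cC$.
\end{lemma}

\begin{proof}
We start with a contraction estimate. Let $e'$ follow $e$ on a geodesic
leading to $e_0$, and let $v\in S_e(\theta)$. Write $v=u+y$ according to the
translate of $V_i\oplus Y_{3-i}$ belonging to their common vertex. Then $u$
lies in a translate of $\overline M$, so $u\in\cC$. Put $v'=\frac14u+y$.
Since $v\in S_{e'}(\theta/4)$, both $v'$ and
$\frac12v-v'=\frac14u-\frac12y$ lie in $S_{e'}(\theta)\subset\cV$. Thus
$$v\in\cC+v',\qquad v'\in S_{e'}(\theta),\qquad \xi(v')\leq\tfrac12\xi(v).$$
We can iterate this. If $e$ points toward $e_0$ from distance $k$, each
$v\in\cC+S_e(4\theta)$ is therefore within distance
$\lesssim2^{-k}\xi(v)$ of $\cC$.

Suppose $d(e_0,\gamma_je_0)\to\infty$. Let $m$ be the number of exceptional
edges for $q$ in the definition of $\cO$. Then
$\gamma_jq\in\cC+S_e(4\theta)$ for one of the first $m+1$ edges $e$ leading
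from $\gamma_je_0$ to $e_0$, and the estimate finishes the proof.

So suppose the distances are bounded. We may pass to subsequences, and
multiply on the left by a fixed element. Then either all $\gamma_j$ lie in
$\Gamma_0$, or the geodesics from some $w_i$ to $\gamma_je_0$ begin with
distinct edges $\beta_je_0$, where $\beta_j\in\Gamma_i$. In the second case
let $f_j$ be $\beta_je_0$ oriented toward $w_i$. If
$\gamma_jq\notin\cC+S_{f_j}(4\theta)$ for all $j$, then $\gamma_j^{-1}f_j$
takes finitely many values, and we may assume that $\gamma_j^{-1}w_i$ is
constant. In all cases we have reached one of the forms
$$\gamma_jq=\beta_js\quad(s\in\cO),\qquad\text{or}\qquad
\gamma_jq=c_j+\beta_js_j\quad(c_j\in\cC,\ s_j\in S_{3-i}(4\theta)),$$
with $\beta_j\in\Gamma_i$ distinct. In the second form the cosets
$\beta_j\Gamma_0$ are distinct too.

In the second form both summands lie in $\cV$, so it suffices to treat
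$\beta_js_j$. Add a negligible multiple of $p$ to $s_j$, adjust $\beta_j$ on
the right by $\Gamma_0$, and rescale. We may then assume that $s_j\to s$ with
$\pi_is\in\cO_i$.

For either form, let $\beta_j/\|\beta_j\|\to L$. Since
$\|\beta_j\|\asymp\|\beta_j|_{V_i}\|$, Lemma \ref{norm}(a) gives
$L\pi_is\neq0$. So the limit we want is $[Ls]$. The point $[L\pi_is]$ is in
the full orbital limit set of $\Gamma_i$. If $L(Y_{3-i})=0$, then
$Ls\in\overline{K_i}\subset\cC$. Otherwise (C) provides $\gamma\in\Gamma_i$
with
$$Ls\in\gamma(V_{3-i}\cap\cV)\subset\gamma\bO_{3-i}
=\gamma\overline{K_{3-i}}\subset\cC,$$
which completes the proof.
\end{proof}

The simplex $\PP\cO_0$ lies in $\PP(\cC\cap\cO)$, and its vertices lie on the
boundary of $\PP\cO$. So Theorem \ref{amal} follows from Lemmas \ref{crit},
\ref{nest}, \ref{cocompact} and \ref{limit}.

\section{Explicit form of the first representation}\label{first}

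We now realize $G_2$ on $V=\R^5$, with coordinates $(x_0,x_1,x_2,y_1,y_2)$.
Let $\mathbf e_0,\mathbf e_1,\mathbf e_2$ be the standard basis of $V_0$, and
put
\begin{gather*}
\cO_1=\{x\in\cO_0,\ y_1^2<x_0x_2\},\qquad
\cO_2=\{x\in\cO_0,\ y_2^2<x_0x_1\},\\
h(\mu,\nu)=\mathrm{diag}(1,\mu^2,\nu^2,\nu,\mu),\qquad
T=\{h(\mu,\nu):\mu,\nu>0\}.
\end{gather*}
Here $\cV$ is the closure of one of Vinberg's five-dimensional homogeneous
cones [V]. Let $\sigma$ exchange $x_1$ with $x_2$ and $y_1$ with $y_2$.

One finds $\alpha(x,y_2)=|y_2|/(2\sqrt{x_0x_1})$. In the situation of (A),
the coordinates $x_0,x_2,x_0',x_1'$ are positive. So $(x+x',y_1)\in\cO_1$ and
$\alpha(x+sx',sy_2)=O(\sqrt s)$. Thus (A) holds.

Let $W$ be the subspace with coordinates $(x_0,x_2,y_1)$ and quadratic form
$x_0x_2-y_1^2$. Its hyperboloid is
$$\HH^2=\{(e^s\cosh\rho,\ e^{-s}\cosh\rho,\ \sinh\rho)\}.$$
Let $\beta$ be the geodesic $\rho=0$, and let $o$ be the point $s=\rho=0$.

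Take a closed hyperbolic surface of any fixed genus with a nonseparating
simple geodesic of small length $\varepsilon$. Place its group $\Sigma$ so
that this geodesic is represented by $b\colon s\mapsto s+\varepsilon$. The
collar $|\rho|\leq R$ with $\cosh R=1/\varepsilon$ embeds in the surface.

Since the geodesic is nonseparating, the map $s/\varepsilon$ from the collar
to $\R/\Z$ extends over the surface. Let $\varepsilon\to0$ with the other
Fenchel--Nielsen coordinates fixed. The complement of the collar then
converges to a compact surface with boundary, so the extension can be taken
uniformly Lipschitz there. Lifting it and multiplying by $\varepsilon$ gives
a function $u\colon\HH^2\to\R$ and a homomorphism $\chi\colon\Sigma\to\R$
with
$$u=s\ \text{ for }|\rho|\leq R,\qquad u\circ\gamma=u+\chi(\gamma),
\qquad\chi(b)=\varepsilon.$$
For small $\varepsilon$, the local Lipschitz constant of $u$ at distance
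$\rho$ from the nearest lift of $b$ is at most $\max(1/\cosh\rho,\,1/2)$.

Let $\gamma\in\Sigma$ act on $V$ by the map $\hat\gamma$ which is
$e^{-\chi(\gamma)}\gamma$ on $W$ and the identity on
$\R\mathbf e_1\oplus Y_2$. Then $\hat b=h(1,e^{-\varepsilon})$. Put
$z=h(e^{-\varepsilon},1)$, and
$$\Gamma_1=\hat\Sigma\times\langle z\rangle,\qquad
\Gamma_2=\sigma\Gamma_1\sigma,\qquad\Gamma_0=\langle\hat b,z\rangle.$$
Conjugation by $\sigma$ exchanges $\hat b$ and $z$, so the amalgam is $G_2$.

Define $E(cw)=ce^{u(w)}$ for $c>0$ and $w\in\HH^2$. This function is
$\hat\Sigma$-invariant. In the coordinates $(w,\log(x_1/E))$ on $\PP\cO_1$,
the action of $\Gamma_1$ is the product action on $\HH^2\times\R$. So it is
free, proper and cocompact.

\begin{thm}\label{base}
For small $\varepsilon$ these groups satisfy (B) and (C). The resulting
representation of $G_2$ is strongly irreducible.
\end{thm}

\begin{proof}
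By symmetry we may take $i=1$.

(B) An element of $T(\Gamma_1\setminus\Gamma_0)T$ has the form
$\eta=h(\mu,\nu)\hat\gamma h(1,\nu')$ with $\gamma\beta\neq\beta$. It acts on
$Y_2$ by $\mu$. The vector $\hat\gamma h(1,\nu')o$ has $E=1$, so it equals
$e^{-u(w)}w$ for some $w\in\gamma\beta$. If $w$ has coordinates $(s,\rho)$,
then $|\rho|\geq R$ and $u(w)\leq s+|\rho|-R$. Since $T$ preserves $x_0$,
$$x_0(\eta o)=e^{s-u(w)}\cosh\rho\geq\tfrac12e^R .$$
Hence $\|\eta|_{V_1}\|\gtrsim\mu^2+e^R\geq2\mu e^{R/2}$, with absolute
constants. As $\varepsilon\to0$ we have $R\to\infty$, which gives (B).

(C) Let $\beta_j=h(\mu_j,1)\hat\gamma_j$. Its norms on $Y_2$,
$\R\mathbf e_1$ and $W$ are comparable to $\mu_j$, $\mu_j^2$ and $e^{d_j}$,
where
$$d_j=d(o,\gamma_jo)-u(\gamma_jo)\geq0 .$$
Suppose $L(Y_2)\neq0$. Then $\log\mu_j$ and $d_j$ are bounded. So on a
subsequence the segments $[o,\gamma_jo]$ converge to a ray $c(\tau)$, with
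endpoint $\zeta$. The function $\tau-u(c(\tau))$ is nondecreasing and
bounded. By the Lipschitz estimate, the ray spends finite time outside each
uniform neighborhood of the lifts of $b$. Its distance to these lifts
therefore tends to $0$. As they are at least $2R$ apart, $\zeta$ is an
endpoint of one lift $\gamma\beta$.

The image $L(W)$ lies in the isotropic line $\zeta$, which is spanned by
$\gamma\mathbf e_0$ or $\gamma\mathbf e_2$. So $L(V)\subset\hat\gamma V_2$,
as required.

For the last assertion, take a subspace invariant under a finite index
subgroup of $G_2$. The pieces $W$, $\R\mathbf e_1$, $Y_2$ are irreducible and
pairwise nonisomorphic under each finite index subgroup of $\Gamma_1$, so the
subspace is a sum of some of them. It is also a sum of some of $\sigma W$,
$\R\mathbf e_2$, $Y_1$. If it is nonzero, it meets $\sigma W$ nontrivially
and so contains it. It then contains $\mathbf e_0$, hence $W$, and equals
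$V$.
\end{proof}

\section{The iterated doubles}

Call an instance of Theorem \ref{amal} {\it symmetric} if there is an
isometric involution $\sigma$ which preserves $\xi$, normalizes $T$ and
$\Gamma_0$, and exchanges the objects with indices $1$ and $2$. The instance
in Section \ref{first} is symmetric.

To double such a group along $\langle g\rangle$, we will add a second copy of
the middle eigenspaces of $g$, on which the group acts through a homomorphism
to $\Z$. This requires the middle eigenvalues of $g$ to be small compared
with its image in $\Z$. We obtain such elements as follows.

Suppose $a\in\Gamma_1$ is trivial on $Y_2$ and diagonalizable with
eigenvalues $\lambda,1,\dots,1,\lambda^{-1}$, where $\lambda>1$. Then
$\lambda^{-N}a^{\pm N}\to a^\pm\otimes\varphi^\pm$. Here
$a^\pm\in\overline{K_1}$, and the forms $\varphi^\pm$ vanish on $Y_2$ and are
nonnegative on $\cO_1$. Call $a$ {\it transverse} if in addition
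\begin{enumerate}
\item[(T1)] $a^++a^-\notin\cO_1$;
\item[(T2)] $a^+$ and $a^-$ have nonzero $Y_1$-components;
\item[(T3)] $\varphi^+(\sigma a^+)>0$ and $\varphi^-(\sigma a^-)>0$;
\item[(T4)] $\varphi^-+\varphi^+\sigma$ is positive on
$S_i(\theta)\setminus0$ for $i=1,2$.
\end{enumerate}
To check (T4) we will use the inequality
\begin{equation}\label{half}
\varphi^\pm(v)\geq\tfrac12\varphi^\pm(x)\qquad\text{for }v\in S_2(\theta),
\end{equation}
which holds because $(\frac12x,y_1)\in N_1(2\theta)\subset\bO_1$.

\begin{lemma}\label{trans}
In Section \ref{first}, $\hat a$ is transverse for every nontrivial
$a\in\ker\chi$.
\end{lemma}

\begin{proof}
The eigenvalues have the required form. The vectors $a^\pm$ are isotropic
vectors of $W$, which gives (T1). They are not endpoints of $\beta$, since
$\chi(b)\neq0$. So they have $x_0>0$ and $y_1\neq0$, and the forms
$\varphi^\pm$ are positive on $\mathbf e_0$ and $\mathbf e_2$. This gives
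(T2) and (T3).

If $v\in S_2(\theta)\setminus0$ has $\varphi^-(v)=0$, then $x_0=x_2=0$ by
(\ref{half}). So $v$ is a positive multiple of $\mathbf e_1$, and
$\varphi^+(\sigma v)>0$. The case of $S_1(\theta)$ is the same with the signs
exchanged.
\end{proof}

For a symmetric instance, let $\cO'\subset\cO$ be the smaller cone from Lemma
\ref{crit}.

\begin{lemma}\label{axis}
Let $a$ be transverse and $g=a^N\sigma a^N\sigma$. For large $N$, the element
$g$ is loxodromic, and its eigenvalues of largest and smallest modulus are
unique and simple. They have eigenvectors $g^\pm\in\overline{\cO'}$ and dual
eigenforms $\xi^\pm$, nonnegative on $\cO'$, such that
$$g^++g^-\in\cO',\qquad \xi^++\xi^->0\ \text{ on }\overline{\cO'}\setminus0 .$$
The other eigenvalues have modulus in $[B^{-1},B]$, with $B$ independent of
$N$.
\end{lemma}

\begin{proof}
By (T2), $a^N$ does not preserve the splitting $V_0\oplus Y_1$. So
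$a^N\notin\Gamma_0$, and $g$ is loxodromic. As $N\to\infty$,
$$\lambda^{-2N}g\to\varphi^+(\sigma a^+)\;a^+\otimes\varphi^+\sigma,\qquad
\lambda^{-2N}g^{-1}\to\varphi^-(\sigma a^-)\;\sigma a^-\otimes\varphi^- .$$
By (T3) both limits have rank one and positive trace. So $g^{\pm1}$ has a
simple dominant eigenvalue $\asymp\lambda^{2N}$. Since $g$ preserves $\cO'$,
we can take $g^\pm\in\overline{\cO'}$ and $\xi^\pm\geq0$ on $\cO'$. Up to
positive factors,
$$g^+\to a^+,\qquad g^-\to\sigma a^-,\qquad\xi^+\to\varphi^+\sigma,
\qquad\xi^-\to\varphi^- .$$
By (T2) and Lemma \ref{inside}(a), $a^++\sigma a^-\in\cC\cap\cO\subset\cO'$.
By (T4), (\ref{sum}) and Lemma \ref{crit}, $\varphi^-+\varphi^+\sigma$ is
positive on $\overline{\cO'}\setminus0$. Both conditions are open, and both
are unaffected by rescaling the summands.

Finally $\|\wedge^2a^{\pm N}\|\lesssim\lambda^N$, so
$\|\wedge^2g^{\pm1}\|\lesssim\lambda^{2N}$. This bounds the second eigenvalue
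of $g^{\pm1}$.
\end{proof}

Let $Y=\ker\xi^+\cap\ker\xi^-$. We need two standard properties of rank one
elements (see [I]):
\begin{equation}\label{rankone}
\begin{split}
&v\in\overline{\cO'},\ \xi^\pm(v)=0\quad\Longrightarrow\quad v\in\R g^\mp;\\
&\varphi\geq0\text{ on }\cO',\ \varphi(g^\pm)=0\quad\Longrightarrow\quad
\varphi\in\R\xi^\mp .
\end{split}
\end{equation}
Indeed, if such a $v$ had a nonzero $Y$-component, the normalized vectors
$g^{\pm j}v$ would accumulate in $Y\cap\overline{\cO'}$. This is impossible
because $\xi^++\xi^-$ vanishes on $Y$. The second property follows in the
same way from $g^++g^-\in\cO'$.

\begin{proof}[Proof of the Main Theorem]
Fix $n$. We show by induction on $k\leq n$ that some group $G_k$ is realized
by a strongly irreducible symmetric instance of Theorem \ref{amal}, in
dimension $3\cdot2^{k-2}+2$. We also carry along transverse elements $a_j$
and $\sigma$-invariant homomorphisms $\psi_j\colon G_k\to\Z$, for
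$k\leq j<n$, such that $\psi_i(a_j)\neq0$ exactly when $i=j$. Theorem
\ref{div} then finishes the proof.

For $k=2$, use Theorem \ref{base} with a surface of genus $n$. Choose
$a_j\in\ker\chi$ with independent homology classes. They are transverse by
Lemma \ref{trans}. Since $\chi(b)\neq0$, there are homomorphisms $\psi_j$ on
$\Gamma_1$ as required which vanish on $\Gamma_0$. Extend them to $G_2$ by
symmetry.

For the inductive step, rescale the elements of $G_k$ to have determinant
$\pm1$. This does not change the $a_j$ or their conjugates. Put
$\psi=\psi_k$, and let $g$ be given by Lemma \ref{axis} with $a=a_k$. Then
$\psi(g)=2N\psi(a_k)$. The finite index subgroup $H=\psi^{-1}(\psi(g)\Z)$
acts on a second copy $Y_2$ of $Y$ by
$$\gamma\longmapsto(g|_Y)^{\psi(\gamma)/\psi(g)} .$$
The norm of this operator is at most $C_Ne^{C|\gamma|/N}$, where $|\gamma|$
is word length in $G_k$ and $C$ does not depend on $N$. Let $V_1$ denote the
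old space. By Lemma \ref{norm}(b), we can fix $N$ so large that
\begin{equation}\label{dom}
\|\gamma|_{Y_2}\|\big/\|\gamma|_{V_1}\|\to0\qquad\text{as }\gamma\to\infty
\text{ in }H .
\end{equation}

The new data are
$$V_0=\R g^+\oplus\R g^-,\quad Y_1=Y,\quad\cO_1=\cO',\quad
T=\Gamma_0=\langle g\rangle .$$
The new $\sigma$ fixes $V_0$ and exchanges the two copies of $Y$, so it
commutes with $g$. Put $\cO_2=\sigma\cO_1$, and choose a $\sigma$-invariant
norm. By Lemma \ref{axis}, these cones fit the setting of Section \ref{comb}.
By (\ref{rankone}), a point of $\bO_i$ with $y_i\neq0$ has $x\in\cO_0$.
Condition (A) follows, since $(x',0)\in\cO_1$ and
$\alpha(x+sx',sy_2)\leq s\,\alpha(x,y_2)$. Let $\delta$ be given by Theorem
\ref{amal}.

The stabilizer in $H$ of the line $\PP\cO_0$ is torsion-free and acts
properly on it, so it is cyclic. It equals $\langle g\rangle$, because
$\psi(g)$ generates $\psi(H)$. Hence $\langle g\rangle$ is malnormal in $H$,
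and is the centralizer of $g$. A finitely generated linear group is
residually finite, and centralizers in a residually finite group are
separable. By (\ref{dom}), only finitely many elements of $H$ violate the
inequality in (B). So there is a finite index subgroup $H_k<H$ which contains
$g$ and has no such element outside $\langle g\rangle$.

Take $\Gamma_1=H_k$ and $\Gamma_2=\sigma\Gamma_1\sigma$. Then (B) holds, and
(C) holds by (\ref{dom}). Theorem \ref{amal} realizes
$G_{k+1}=H_k*_{\langle g\rangle}H_k$ as a convex cocompact group, in
dimension $2\dim V_1-2=3\cdot2^{k-1}+2$.

To see that it is strongly irreducible, take a subspace invariant under a
subgroup of finite index. Under a finite index subgroup of $\Gamma_i$, the
space $V_i$ is irreducible of dimension at least $5$, while the composition
factors of $Y_{3-i}$ have dimension at most $2$. So for each $i$, the
subspace contains $V_i$ or lies in $Y_{3-i}$. It is therefore $0$ or $V$.

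For $j>k$, use $\psi_j$ on both copies of $H_k$, and replace $a_j$ by a
positive power $a$ lying in $H_k$. It remains to check that $a$ is
transverse. Since $\psi(a)=0$, it is trivial on $Y_2$, and its eigenvalues
have the required form. The old (T1) gives $a^++a^-\notin\cO'$, because the
old projection $\pi_1$ maps $\cO'$ into the old $\cO_1$. This is the new
(T1).

So there is a nonzero form $\varphi\geq0$ on $\cO'$ which vanishes on both
$a^+$ and $a^-$. If one of these vectors were a multiple of $g^\pm$, then by
(\ref{rankone}) both would be, which is absurd. They are not in $\cO_0$
either, so (T2) holds. If $\varphi^+$ vanished on $g^\pm$, it would be a
multiple of $\xi^\mp$. Since $\varphi^+(a^-)=0$, this would again make $a^-$
a multiple of $g^\pm$. Thus $\varphi^+$ is positive on $\bO_0\setminus0$, and
similarly so is $\varphi^-$. This gives (T3), and together with (\ref{half})
it gives (T4).
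\end{proof}

\end{document}
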